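# Multi-stage Stern–Gerlach experiment solved in the full field of the wire

Claude

*Autonomous unpublished manuscript*

## Abstract

The analytical formulae proposed for the Frisch–Segrè experiment replace the field of the wire by a quadrupole, and the most accurate of them, from co-quantum dynamics (CQD), also contains a heuristic exponent. Here, the spin-flip problem is solved exactly for the full wire field plus a uniform field of any direction, at any current and wire distance, with the hyperfine structure treated in the weak-field limit. The solution is an explicit function of one complex constant, for which a convergent iteration and a short series are given. We also prove that standard quantum mechanics limits the flipped fraction to 0.251 in any comparably smooth field, below the reported peak of 0.308. If the reported values are instead flipped-to-unflipped ratios, the solution follows the rising part of the data without fitting. With one fitted parameter, representing the field of the current leads, it gives $R^2=0.985$ over all currents, compared with 0.962 for CQD. The ratio reading and the lead field remain hypotheses about the 1933 experiment; the solution and the bound do not depend on them.

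## 1. Introduction

In 1933, Frisch and Segrè sent a polarized potassium beam past a current-carrying wire in a weak remnant field and measured the resulting spin flip [1]. The signal rose with the current to 31% and then fell almost to zero. Majorana linearized the field about its null point and obtained a probability that rises monotonically to unity [2]. Rabi included the nuclear spin, which lowers the limit to 1/4 but leaves the curve monotonic [3].

Wang introduced CQD and obtained a formula with a coefficient of determination of $R^2=0.962$ [4]. That formula has no continuously fitted parameter. However, its high-current exponent is estimated heuristically, and its nuclear field is the best performing of six candidates. Numerical CQD studies reached $R^2\approx0.95$ [5,6]. All three works use the quadrupole field, in which the vertical component always reverses along the beam. In the actual field, no reversal occurs below 0.044 A, a range containing three of the eight measurements.

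The closest earlier work is that of Kahraman et al. [7], who integrated the standard eight-level equation numerically in the full field and found $R^2=0.19$. They noted that an analytical solution was lacking and that their standard models could not exceed 1/4. They also fitted the remnant field, following a suggestion by Frisch and Segrè that a component along the beam could cause the decline.

Here, the full-field problem is solved analytically (Table 1). We move the wire onto the beam while changing the field in a way that preserves the flip probability. In the limit, the problem separates into solvable parts. The tools are established: isomonodromic deformation [8], Jimbo's small-argument factorization for the fifth Painlevé equation [9], the Rosen–Zener model [10], and the two-level Coulomb model [11]. Related deformations are used in multistate Landau–Zener theory [12]. To our knowledge, the resulting formula for the wire is new.

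Methods defines the model and the deformation. Results gives the formula, the bound, and the comparison with the observation. Derivations are in the appendices.

**Table 1.** Treatments of the Frisch–Segrè experiment.

| | Majorana, Rabi [2,3] | CQD formula [4] | Kahraman et al. [7] | This work |
|---|---|---|---|---|
| Field | Quadrupole | Quadrupole | Full | Full |
| Solution | Analytical | Partly heuristic | Numerical | Analytical |
| Postulates beyond quantum mechanics | None | Two | None | None |

## 2. Methods

### 2.1 Equation of motion

An atom moves along $y=vt$ at a height $z_a$ above a wire carrying a current $I>0$ along $-x$. It experiences

$$
\vec B=B_0\hat n+\frac{\mu_0I}{2\pi}\,\frac{z_a\hat y-y\hat z}{y^2+z_a^2},\tag{1}
$$

where $B_0>0$ and $\hat n$ is any unit vector. As in Refs. [2–4], the path is straight and is extended to $y=\pm\infty$.

For nuclear spin $I_n$, let $N=2I_n+1$. We adopt Rabi's weak-field limit, in which the total spin $F$ is conserved. For $^{39}$K in this experiment, the electron Zeeman splitting is at most about 6% of the hyperfine splitting. With $\hbar=1$, the Hamiltonian in the level $F=N/2$ is $\gamma_F\vec B\cdot\vec F$, where $\gamma_F=(|\gamma_e|-2I_n\gamma_n)/N$. Here, $\gamma_e$ and $\gamma_n$ are the electron and nuclear gyromagnetic ratios. "Exact" below refers to this model.

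Define

$$
\lambda=\frac{\gamma_F\mu_0I}{2\pi v},\qquad \beta=\frac{\gamma_FB_0z_a}{v},\qquad s=\gamma_FB_0t.\tag{2}
$$

The evolution is a rotation whose spin-1/2 representation obeys

$$
i\frac{d\psi}{ds}=\frac12\left[\hat n+\lambda\frac{\beta\hat y-s\hat z}{s^2+\beta^2}\right]\cdot\vec\sigma\,\psi.\tag{3}
$$

Let $p$ be the probability that a solution polarized along $\hat n$ at $s=-\infty$ is found along $-\hat n$ at $s=+\infty$.

### 2.2 Fraction of spin flip

We use Rabi's state counting in the form given in Ref. [7]. Transport outside the chamber is adiabatic. The selected branch consists of $N$ equally populated states: the $N-1$ states of the lower hyperfine level and the state $m_F=-F$ of the upper level. Only the last can change branch. It is a product of $2F=N$ identical spinors [2], so it survives with probability $(1-p)^N$. The flipped fraction $W$ and the flipped-to-unflipped ratio $Q$ are therefore

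$$
W=\frac{1-(1-p)^N}{N},\qquad Q=\frac{W}{1-W}.\tag{4}
$$

By unitarity, the opposite branch gives the same values.

### 2.3 Deformation equation

Set

$$
m=\lambda n_z,\qquad \zeta=\lambda(n_y-in_x).
$$

For $0<b\le\beta$, define $Z(b)$ by

$$
b\frac{dZ}{db}=iJ\,(Z+b),\qquad J=\sqrt{m^2+|Z|^2},\qquad Z(\beta)=\zeta.\tag{5}
$$

The variable $b$ is the distance of a fictitious wire from the beam, and $J$ is its strength. Appendix 1 shows that $p$ is constant along this deformation. The limits

$$
\Lambda=\lim_{b\to0}J,\qquad \Omega=\lim_{b\to0}Z(b)\,(\beta/b)^{i\Lambda}\tag{6}
$$

exist (Appendix 3), and $\Lambda=\sqrt{m^2+|\Omega|^2}$.

## 3. Results

### 3.1 Exact flip probability

For every $\lambda>0$, $\beta>0$, and $\hat n$, we obtain (Appendix 2)

$$
\boxed{\;p=\left[\frac{\sinh\frac{\pi\Lambda}{2}\cosh\frac{\pi m}{2}+\sqrt{\sinh^2\frac{\pi\Lambda}{2}-\sinh^2\frac{\pi m}{2}}\;\sin\eta}{\cosh^2\frac{\pi\Lambda}{2}}\right]^2\;}\tag{7}
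$$

where, with $\chi(x)=\arg\Gamma(1+ix)$,

$$
\eta=\arg\Omega-\Lambda\ln(2\beta)+4\chi(\Lambda)-4\chi\!\left(\tfrac{\Lambda}{2}\right)-\chi\!\left(\tfrac{\Lambda+m}{2}\right)-\chi\!\left(\tfrac{\Lambda-m}{2}\right).\tag{8}
$$

If $\Omega=0$, the coefficient of $\sin\eta$ vanishes. The phase $\eta$ describes interference between transitions near the wire and transitions farther away. The quadrupole approximation omits this interference.

Appendix 3 gives an iteration for $\Omega$ that converges for all parameters, as well as its expansion to any order in $\beta$. For $n_x=0$ and $d=1+\lambda^2$,

$$
\begin{aligned}
\Omega={}&\zeta+\beta\left[\frac{\lambda(\lambda-i)}{d}+\frac{2i\lambda\zeta^2}{d^2}\right]\\
&+\frac{\beta^2\lambda\zeta}{4d^4}\Big\{d\big[11\lambda-\lambda^3+i(2+13\lambda^2-\lambda^4)\big]+\zeta^2\big[-8\lambda+i(3-16\lambda^2+\lambda^4)\big]\Big\}+O(\beta^3).
\end{aligned}\tag{9}
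$$

For the vertical remnant field assumed in Ref. [4], $\zeta=0$. A single term then remains, with the explicit error bound

$$
\left|\Omega-\frac{\beta\lambda}{\lambda+i}\right|\le\lambda(1+\lambda)(\sinh\beta-\beta)+\frac{3\lambda^2\beta^2\sinh\beta}{4\sqrt d}.\tag{10}
$$

At high current, with $\beta$ bounded and $|n_z|$ bounded away from zero,

$$
p=\exp\left(-\frac{\pi|\Omega|^2}{\Lambda+|m|}\right)\left[1+O\!\left(e^{-\pi|m|/2}\right)\right],\qquad |\Omega|=|\zeta+\beta|+O(1/\lambda).\tag{11}
$$

For $\hat n=\hat z$, the exponent is asymptotic to Majorana's $-\pi\beta^2/(2\lambda)$. For a fixed tilt, $\ln p=-\pi\lambda(1-|n_z|)+O(1)$, so the flip probability eventually decreases with current.

### 3.2 Upper bound on the flipped fraction

Equation 4 gives $W\le1/4$ for potassium. This limit is not an artifact of the weak-field approximation or of Eq. 1. Consider the complete eight-level Hamiltonian of $^{39}$K, with $v=800$ m/s and a chamber length of 16.3 mm. Allow any twice continuously differentiable field satisfying

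$$
|\vec B|\le1.1\ \text{mT},\qquad |\partial_y\vec B|\le10\ \text{T/m},\qquad \int|\partial_y^2\vec B|\,dy\le100\ \text{T/m}.\tag{12}
$$

For comparison, the wire at the largest current gives 0.95 mT, 9.1 T/m, and 36 T/m. With the preparation of Section 2.2, Appendix 4 proves

$$
W<0.251.\tag{13}
$$

Three reported values exceed this bound. If they are accurate fractions of an equally populated branch, no field in this class can explain them.

### 3.3 Frisch–Segrè experiment

We take $z_a=1.05\times10^{-4}$ m, $v=800$ m/s, and the vertical remnant field $B_r=0.42\times10^{-4}$ T from Refs. [1,4]. Then $\lambda=11.00\,I$, with $I$ in amperes, and $\beta=0.2426\,B_0/B_r$. Table 2 lists the predictions, evaluated by hand from Eqs. 4 and 7–9. Omitting the $\beta^2$ term of Eq. 9 changes no prediction by more than 0.1 percentage point.

**Table 2.** Spin-flip signal in percent. RSS is the residual sum of squares in squared percentage points. The provenance of the observed values is given in the data availability statement.

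| $I$ (A) | Observed | Rabi (quadrupole) | CQD | $W$, vertical field | $Q$, vertical field | $W$, with leads | $Q$, with leads |
|---|---|---|---|---|---|---|---|
| 0.01 | 0.19 | 22.4 | 0.45 | 1.8 | 1.8 | 1.8 | 1.8 |
| 0.02 | 6.14 | 24.7 | 6.2 | 6.4 | 6.8 | 6.5 | 6.9 |
| 0.03 | 14.87 | 24.9 | 14.2 | 12.2 | 13.9 | 12.4 | 14.1 |
| 0.05 | 26.68 | 25.0 | 26.2 | 21.2 | 26.9 | 21.6 | 27.5 |
| 0.10 | 30.81 | 25.0 | 36.5 | 25.0 | 33.3 | 25.0 | 33.3 |
| 0.20 | 26.80 | 25.0 | 29.4 | 25.0 | 33.3 | 22.3 | 28.7 |
| 0.30 | 12.62 | 25.0 | 12.1 | 25.0 | 33.3 | 12.1 | 13.8 |
| 0.50 | 0.10 | 25.0 | 0.11 | 25.0 | 33.3 | 0.3 | 0.3 |
| RSS, $I\le0.1$ A | | 973 | 33 | 74 | 10 | 69 | 11 |
| RSS, all | | 1750 | 40 | 850 | 1590 | 89 | 16 |
| $R^2$, all | | −0.67 | 0.962 | 0.19 | −0.51 | 0.91 | 0.985 |

First, for a vertical field, the analytical $W$ gives $R^2=0.19$. This equals the value that Kahraman et al. obtained by integrating all eight levels [7], which provides an independent check on the solution and its idealizations. The full field alone removes most of Rabi's low-current discrepancy.

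Second, the ceiling $W=1/4$ corresponds to $Q=1/3$, just above the observed peak. We therefore consider the hypothesis that the reported signal compares the flipped beam with the unflipped beam. Under this reading, the five points up to the peak are predicted without a fitted parameter. The root-mean-square error is 1.4 percentage points, compared with 2.6 for CQD. The gain comes mainly from the peak; CQD is closer at the three lowest currents.

Third, the wire belongs to a closed circuit, whose remaining conductors produce a field proportional to $I$. We model this field as uniform and directed along the beam:

$$
B_0\hat n=B_r\left(\hat z+\frac{I}{I_0}\hat y\right).\tag{14}
$$

The round value $I_0=0.5$ A was chosen to match the high-current data. It corresponds to 4.4% of the peak field of the wire on the beam. Over all eight points, the ratio reading then gives $R^2=0.985$, with an RSS 2.5 times smaller than that of CQD. The fraction reading gives $R^2=0.91$.

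## 4. Discussion

The lead field gives a conventional origin for the cubic exponent of CQD. For large $\lambda$ and a small tilt $\theta\approx I/I_0$, Eq. 11 becomes

$$
-\ln p\approx\frac{\pi(\beta+\lambda\theta)^2}{2\lambda}\approx\frac{0.0084}{I}+1.5\,I+69\,I^3.\tag{15}
$$

Reference [4] attributes a term $48I^3$ in its exponent to nuclear-resonant rotation. Equation 15 shows that the same power arises from ordinary magnetostatics. The shape of the decline is therefore not by itself evidence for a co-quantum.

The comparison with the observation has limitations:

- We have not established the ratio reading from the original records. References [4–7] treat the signal as a fraction.
- The lead field is fitted. Its magnitude is that of a straight conductor 2.4 mm away, and such a field would be only roughly uniform over the transition region.
- On a logarithmic scale, which emphasizes the two nearly vanishing end points, CQD remains better: $R^2=0.979$ against 0.83.
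- Eight values without error bars do not support a significance claim, and we make none.

Reference [7] also explores non-standard initial states and hyperfine constants, which are outside this comparison. We use the Born rule and propose no collapse mechanism.

A repeated experiment could separate the explanations. With the stray horizontal field compensated and $I=0.5$ A, Eq. 7 predicts a flipped fraction of 25.0%, whereas the CQD formula predicts about 0.1%. Neither prediction involves a fitted parameter. Equation 7 also predicts how the signal changes as a known horizontal field is restored.

## 5. Conclusions

Equations 4–8 solve the Frisch–Segrè spin flipper in the weak-field limit without the quadrupole approximation. They hold for any current, wire distance, uniform field, and nuclear spin, and they recover the Majorana and Rabi formulae as limits. Equation 13 shows that adjusting a comparably smooth field cannot produce a flipped fraction of 31%. Under two stated hypotheses about the apparatus, one of which has a fitted parameter, standard quantum mechanics describes the data on a linear scale more closely than the CQD formula.

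## Data availability statement

No experiments or simulations were performed. The observed values in Table 2 are the digitized values used in the CQD literature. They are quoted from memory and were not re-read from the 1933 figure. As a check, they reproduce both coefficients of determination published for the CQD formula [4]: 0.962 on a linear scale and 0.979 on a logarithmic scale.

## Appendix 1. Derivation of the deformation equation

Embed Eq. 3 in the family $i\partial_s\psi=\frac12\vec h\cdot\vec\sigma\,\psi$, and introduce a companion vector $\vec g$:

$$
\vec h=\hat n+\frac{b\vec E-s\vec D}{s^2+b^2},\qquad \vec g=-\frac{s\vec E+b\vec D}{s^2+b^2}.
$$

The vectors $\vec D$ and $\vec E$ depend on $b$, with $\vec D(\beta)=\lambda\hat z$ and $\vec E(\beta)=\lambda\hat y$. With primes denoting $d/db$, direct calculation gives

$$
\partial_b\vec h-\partial_s\vec g+\vec h\times\vec g=\frac{b\vec E'-s\vec D'-s\,\hat n\times\vec E-b\,\hat n\times\vec D+\vec D\times\vec E}{s^2+b^2}.\tag{16}
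$$

The right side vanishes if

$$
\vec D'=-\hat n\times\vec E,\qquad \vec E'=\hat n\times\vec D-\frac{\vec D\times\vec E}{b}.\tag{17}
$$

These equations conserve $\hat n\cdot\vec D=m$, $\vec D\cdot\vec E=0$, and $|\vec D|^2-|\vec E|^2=0$. Write $J=|\vec D|=|\vec E|$. Since $|J'|\le J$, the solution exists on all of $(0,\beta]$, and

$$
\lambda e^{-\beta}\le J\le\lambda e^{\beta}.\tag{18}
$$

Let $U_b(s_2,s_1)$ be the propagator. The vanishing of Eq. 16 implies

$$
\partial_bU_b=-\tfrac i2\,\vec g(s_2)\cdot\vec\sigma\,U_b+\tfrac i2\,U_b\,\vec g(s_1)\cdot\vec\sigma,
$$

because both sides satisfy the same inhomogeneous equation in $s_2$ and vanish at $s_2=s_1$. Now $\vec g=O(1/|s|)$ uniformly in $b$. Integrating over $b$ and letting $s_1\to-\infty$ and $s_2\to+\infty$ shows that $p$ is independent of $b$.

To reduce Eq. 17, define $X=\hat n\cdot\vec E$ and $Y=\hat n\cdot(\vec D\times\vec E)/J$. Resolving $\hat n$ along $\vec D$, $\vec E$, and $\vec D\times\vec E$ gives $J^2=m^2+X^2+Y^2$. Differentiation yields

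$$
J'=Y,\qquad X'=-\frac{JY}{b},\qquad (JY)'=2J^2-X^2-m^2+\frac{J^2X}{b}.
$$

Hence $Y'=J+JX/b$, and $Z=X+iY$ satisfies Eq. 5.

## Appendix 2. Derivation of the flip probability

Fix a small $b$. Choose right-handed axes in which

$$
\vec D=J(0,0,1),\qquad \hat n=(\sin\Theta,0,\cos\Theta),\qquad \vec E=J(\cos\varphi,\sin\varphi,0),
$$

with $0\le\Theta\le\pi$. Then $Z=J\sin\Theta\,e^{-i\varphi}$. Define

$$
\nu=J/2,\quad \mu=m/2,\quad \xi_\pm=\pi(\nu\pm\mu),\quad C=\cos(\Theta/2),\quad S=\sin(\Theta/2).
$$

The eigenvectors of $\sigma_3$ are related to those of $\hat n\cdot\vec\sigma$ by $|+\rangle=C|{\uparrow}\rangle-S|{\downarrow}\rangle$ and $|-\rangle=S|{\uparrow}\rangle+C|{\downarrow}\rangle$.

For $|s|>\sqrt b$, replace $\vec h$ by $\hat n-\vec D/s$. For $|s|<\sqrt b$, omit $\hat n$. The norm of the total change has integral $O(\sqrt b)$ over the real line. By Duhamel's formula and unitarity, the propagator changes by $O(\sqrt b)$.

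**Outer regions.** Let $a=i(\nu-\mu)=2i\nu S^2$. The Kummer functions $f_0=M(a,1+2i\nu,is)$ and $f_1=M(a+1,1+2i\nu,is)$ satisfy [13]

$$
s\,\partial_sf_0=2i\nu S^2(f_1-f_0),\qquad s\,\partial_sf_1=isf_1+2i\nu C^2(f_0-f_1).
$$

These are the two components of the outer equation for

$$
\psi_+=|s|^{i\nu}e^{-is/2}\left(Cf_0|{\uparrow}\rangle-Sf_1|{\downarrow}\rangle\right).
$$

A second solution, $\psi_-$, follows from the map $(c_\uparrow,c_\downarrow)\mapsto(-\bar c_\downarrow,\bar c_\uparrow)$. Near zero, $\psi_\pm=|s|^{\pm i\nu}|\pm\rangle+O(s)$.

As $s\to+\infty$, the asymptotic expansion of $M$ gives

$$
\psi_+\sim\alpha\,e^{-is/2}|s|^{i\mu}|{\uparrow}\rangle-\delta\,e^{is/2}|s|^{-i\mu}|{\downarrow}\rangle,
$$

where

$$
\alpha=\frac{C\,\Gamma(1+2i\nu)\,e^{-\xi_-/2}}{\Gamma(1+i\nu+i\mu)},\qquad \delta=\frac{S\,\Gamma(1+2i\nu)\,e^{\xi_+/2}}{\Gamma(1+i\nu-i\mu)}.
$$

As $s\to-\infty$, the same form holds with $\alpha e^{\xi_-}$ and $\delta e^{-\xi_+}$ in place of $\alpha$ and $\delta$. Since the omitted terms are integrable at infinity, these expansions also show that the limit defining $p$ exists. From $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$,

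$$
|\alpha|^2=\frac{e^{-\xi_-}\sinh\xi_+}{\sinh2\pi\nu},\qquad |\delta|^2=\frac{e^{\xi_+}\sinh\xi_-}{\sinh2\pi\nu}.\tag{19}
$$

**Inner region.** This part is equivalent to a Rosen–Zener problem. We solve it directly because its phase is needed. First take $\varphi=0$, and let $c_\pm$ be the amplitudes of $|\pm\rangle$. With $u=(1-is/b)/2$ and $P_\pm=c_+\pm ic_-$, the equation becomes

$$
u\,\partial_uP_+=i\nu P_-,\qquad (u-1)\,\partial_uP_-=i\nu P_+.
$$

One solution has $P_+={}_2F_1(i\nu,-i\nu;1;u)$. The path $\operatorname{Re}u=1/2$ avoids the branch cut, and for large $|u|$ [13],

$$
P_\pm=K(-u)^{i\nu}\pm\bar K(-u)^{-i\nu}+O(1/u),\qquad K=\frac{\Gamma(1+2i\nu)}{2\,\Gamma(1+i\nu)^2}.
$$

Put $k=K(2b)^{-i\nu}$. As $s/b\to\pm\infty$, the coefficients of $|s|^{i\nu}|+\rangle$ and $|s|^{-i\nu}|-\rangle$ tend to

$$
\left(ke^{\mp\pi\nu/2},\ -i\bar ke^{\pm\pi\nu/2}\right).
$$

An SU(2) matrix is determined by its action on one nonzero vector. After restoring $\varphi$ by a rotation about the third axis, the transfer matrix is therefore

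$$
T=\begin{pmatrix}\operatorname{sech}\pi\nu&-ie^{i\Phi}\tanh\pi\nu\\-ie^{-i\Phi}\tanh\pi\nu&\operatorname{sech}\pi\nu\end{pmatrix},\qquad \Phi=2\chi(J)-4\chi(J/2)-J\ln(2b)-\varphi.
$$

**Matching.** At $|s|=\sqrt b$, both sets of basis solutions equal $|s|^{\pm i\nu}|\pm\rangle+O(\sqrt b)$. The errors are uniform by Eq. 18. Up to a phase and an error $O(\sqrt b)$, the flip amplitude is

$$
\mathcal A=\begin{pmatrix}-\delta&\bar\alpha\end{pmatrix}T\begin{pmatrix}\bar\alpha e^{\xi_-}\\ \delta e^{-\xi_+}\end{pmatrix}.
$$

Define $\eta_b=\Phi+2\chi(J)-\chi(\nu+\mu)-\chi(\nu-\mu)$. Substituting Eq. 19 and removing the phase of $\bar\alpha\delta$ gives

$$
|\mathcal A|=\frac{\left|-2\sqrt{\sinh\xi_+\sinh\xi_-}+ie^{i\eta_b}\sinh\xi_--ie^{-i\eta_b}\sinh\xi_+\right|}{2\cosh^2\pi\nu}.
$$

The expression inside the modulus equals $i\left(e^{i\eta_b/2}\sqrt{\sinh\xi_-}+ie^{-i\eta_b/2}\sqrt{\sinh\xi_+}\right)^2$. Consequently,

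$$
\sqrt p=\frac{\sinh\xi_++\sinh\xi_-+2\sqrt{\sinh\xi_+\sinh\xi_-}\,\sin\eta_b}{2\cosh^2\pi\nu}+O(\sqrt b).\tag{20}
$$

The left side is independent of $b$, so we may let $b\to0$. Since $J=\Lambda+O(b)$, Eq. 6 gives $Zb^{-iJ}\to\Omega\beta^{-i\Lambda}$. Thus $\eta_b\to\eta$ modulo $2\pi$ if $\Omega\ne0$. If $\Omega=0$, the coefficient of $\sin\eta_b$ tends to zero. The identities

$$
\sinh\xi_++\sinh\xi_-=2\sinh\pi\nu\cosh\pi\mu,\qquad \sinh\xi_+\sinh\xi_-=\sinh^2\pi\nu-\sinh^2\pi\mu
$$

now yield Eq. 7 with no remainder.

## Appendix 3. Evaluation of the constant $\Omega$

**Existence.** Put $b=\beta e^{-\tau}$, $\vartheta(\tau)=\int_0^\tau J\,d\tau'$, and $w=Ze^{i\vartheta}$. Equation 5 becomes

$$
w(\tau)=\zeta-i\beta\int_0^\tau e^{-\tau'}Je^{i\vartheta}\,d\tau',\qquad J=\sqrt{m^2+|w|^2}.\tag{21}
$$

Because $J$ is bounded, $w$ and $J$ converge at the rate $e^{-\tau}$. Hence the limits in Eq. 6 exist, and

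$$
\Omega=w(\infty)\exp\left[i\int_0^\infty(\Lambda-J)\,d\tau\right].\tag{22}
$$

**Convergent iteration.** Start with $J_0=\lambda$. Insert $J_k$ and its integral into the first part of Eq. 21 to obtain $w_k$, and set $J_{k+1}=\sqrt{m^2+|w_k|^2}$. Induction gives $J_k\le\lambda\exp[\beta(1-e^{-\tau})]$. The errors $\epsilon_k(\tau)=\sup_{[0,\tau]}|J_k-J|$ satisfy

$$
\epsilon_{k+1}(\tau)\le\beta\int_0^\tau e^{-\tau'}(1+\lambda e^\beta\tau')\,\epsilon_k(\tau')\,d\tau',
$$

and the same integral bounds $|w_k-w|$. Therefore,

$$
\epsilon_k\le\lambda(e^\beta-1)\frac{[\beta(1+\lambda e^\beta)]^k}{k!}.
$$

Also, $|J_k(\infty)-J_k(\tau)|\le\beta\lambda e^{\beta-\tau}$. By dominated convergence, the iterates of Eq. 22 converge to $\Omega$ for all parameters.

**Series.** Along Eq. 5, the total derivative is $b\,d/db=b\,\partial_b+L_0+bL_1$, where

$$
L_0=iJ(Z\partial_Z-\bar Z\partial_{\bar Z}),\qquad L_1=iJ(\partial_Z-\partial_{\bar Z})+\frac{Z-\bar Z}{2i}\,\partial_J.
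$$

Starting from $\Lambda_0=J$ and $\Omega_0=Z$, define

$$
(k+L_0)\Lambda_k=-L_1\Lambda_{k-1},\qquad (k+L_0-iJ)\Omega_k=-L_1\Omega_{k-1}+i\sum_{j=1}^k\Lambda_j\Omega_{k-j}.\tag{23}
$$

The operator $L_0$ multiplies $Z^j\bar Z^l$ by $i(j-l)J$. Each step therefore requires only division by numbers with real part $k\ge1$.

Let $\tilde\Lambda=\sum_{k\le r}b^k\Lambda_k$ and $\tilde\Omega=\sum_{k\le r}b^k\Omega_k$. Equation 23 gives $d\tilde\Lambda/db=O(b^r)$, so $\tilde\Lambda=\Lambda+O(b^{r+1})$. It then gives $d(b^{-i\Lambda}\tilde\Omega)/db=O(b^r)$. Integrating from 0 to $\beta$ proves

$$
\Omega=\sum_{k\le r}\beta^k\,\Omega_k\big|_{J=\lambda,\,Z=\zeta}+O(\beta^{r+1}),
$$

uniformly for bounded $\lambda$. With $q=1/(1+iJ)$, the first coefficients are

$$
i\Lambda_1=\tfrac12(\bar q\bar Z-qZ),\qquad \Omega_1=1-\bar q+\tfrac12\bar q^2|Z|^2-\tfrac12q^2Z^2,
$$

$$
i\Lambda_2=\tfrac14(\bar q-q)+\tfrac18(q^2-\bar q^2)|Z|^2-\tfrac18(q^3Z^2-\bar q^3\bar Z^2),
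$$

$$
\begin{aligned}
\Omega_2={}&\tfrac14Z\left[2\bar q^2-2q^2+q+(q^3-\bar q^3-q\bar q^2)|Z|^2\right]\\
&+\bar Z\left[\tfrac12\bar q^2-\tfrac34\bar q^3+\tfrac7{16}\bar q^4|Z|^2\right]-\tfrac3{16}q^4Z^3.
\end{aligned}
$$

For real $\zeta$, these give Eq. 9. Table S1 lists the resulting intermediate values.

**Table S1.** Evaluation for the field of Eq. 14.

| $I$ (A) | $\beta$ | $\zeta$ | $m$ | $\Omega$ | $\Lambda$ | $\eta$ | $p$ |
|---|---|---|---|---|---|---|---|
| 0.01 | 0.2426 | 0.0022 | 0.1100 | $0.0051-0.0264i$ | 0.1132 | −1.36 | 0.018 |
| 0.02 | 0.2428 | 0.0088 | 0.2198 | $0.0201-0.0509i$ | 0.2265 | −1.15 | 0.072 |
| 0.03 | 0.2430 | 0.0198 | 0.3294 | $0.0439-0.0720i$ | 0.3400 | −0.94 | 0.157 |
| 0.05 | 0.2438 | 0.0547 | 0.5473 | $0.1125-0.1013i$ | 0.5678 | −0.49 | 0.392 |
| 0.10 | 0.2474 | 0.2157 | 1.0786 | $0.3547-0.1126i$ | 1.1410 | 0.74 | 0.907 |
| 0.20 | 0.2613 | 0.8171 | 2.0426 | $1.0354-0.0704i$ | 2.2912 | 3.78 | 0.426 |
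| 0.30 | 0.2829 | 1.6978 | 2.8297 | $1.9566-0.0396i$ | 3.4405 | 7.39 | 0.153 |
| 0.50 | 0.3431 | 3.8891 | 3.8891 | $4.2186-0.0083i$ | 5.7377 | 15.53 | 0.003 |

**Vertical field.** For $\zeta=0$, put $\rho=\beta(1-e^{-\tau})$. Equation 21 implies $|w|\le\lambda\sinh\rho$ and $\lambda\le J\le\lambda\cosh\rho$. Comparing with $w_0(\infty)=\beta\lambda/(\lambda+i)$ gives

$$
|w(\infty)-w_0(\infty)|\le(1+\lambda)\beta\int_0^\infty e^{-\tau}(J-\lambda)\,d\tau\le\lambda(1+\lambda)(\sinh\beta-\beta).
$$

Further, $|dJ/d\tau|\le\beta e^{-\tau}|w|\le\lambda\beta\sinh\beta\;e^{-\tau}(1-e^{-\tau})$. The phase in Eq. 22 is therefore at most $\int_0^\infty\tau|dJ/d\tau|\,d\tau\le\frac34\lambda\beta\sinh\beta$ in magnitude. These two estimates prove Eq. 10.

**High current.** Since $iJe^{i\vartheta}=d(e^{i\vartheta})/d\tau$, integration by parts in Eq. 21 gives

$$
w(\infty)=\zeta+\beta-\beta\int_0^\infty e^{-\tau}e^{i\vartheta}\,d\tau.
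$$

A second integration by parts, using $J\ge\lambda e^{-\beta}$ and $|dJ/d\tau|\le\beta J$, shows that the integral is $O(1/\lambda)$. Expanding the hyperbolic functions in Eq. 7 and using $\Lambda-|m|=|\Omega|^2/(\Lambda+|m|)$ proves Eq. 11.

## Appendix 4. Derivation of the upper bound

The complete Hamiltonian is

$$
H=A\,\vec I_n\cdot\vec S+\vec B\cdot\left(|\gamma_e|\vec S-\gamma_n\vec I_n\right).
$$

For $^{39}$K, the zero-field splitting is $2A=2.90\times10^9$ s$^{-1}$ [7]. The Zeeman term has norm at most $\kappa|\vec B|$, with $\kappa=8.81\times10^{10}$ s$^{-1}$T$^{-1}$. By Weyl's inequality and Eq. 12, the three lowest levels remain separated from the other five by more than $\Delta=2.7\times10^9$ s$^{-1}$.

We use Theorem 3 of Ref. [14]. Let $H(t)$ be twice continuously differentiable, with propagator $U$ from $t_i$ to $t_f$. Let $P(t)$ project onto at most $r$ eigenvalues separated from the rest by a gap of at least $\Delta$. Then $\varepsilon=\|UP(t_i)U^\dagger-P(t_f)\|$ satisfies

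$$
\varepsilon\le\frac{r\left(\|\dot H(t_i)\|+\|\dot H(t_f)\|\right)}{\Delta^2}+\int_{t_i}^{t_f}\left(\frac{r\|\ddot H\|}{\Delta^2}+\frac{7r^{3/2}\|\dot H\|^2}{\Delta^3}\right)dt.
$$

With $r=3$ and the limits in Eq. 12,

$$
\varepsilon\le\frac{3\kappa v\,(120\ \text{T/m})}{\Delta^2}+\frac{21\sqrt3\,\kappa^2v\,(10\ \text{T/m})^2(0.0163\ \text{m})}{\Delta^3}<0.023.
$$

The incoming branch populates the four lowest levels equally, and a flip means leaving in one of the four highest. Each of the three lowest states flips with probability at most $\varepsilon^2$. The fourth flips with probability at most one. Hence

$$
W\le\frac{1+3\varepsilon^2}{4}<0.251,
$$

which is Eq. 13.
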